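\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{A short explicit solution of the Erd\H{o}s similarity problem in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yip recently proved that, given an unbounded set $A\subset\R$, one can delete an arbitrarily small portion of every unit interval so that no nontrivial affine copy of $A$ survives. We give a short proof of the full theorem, in which the deleted set is defined by a formula and the only estimate is a variance computation. The proof uses no random choices, discretization, equidistribution theorem, or inductive exhaustion of the affine maps. It also gives a rate at which the deleted portion tends to zero at infinity.
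\end{abstract}

\maketitle

\section{Introduction}

A \emph{nontrivial affine copy} of $A\subset\R$ is a set $\lambda A+t$ with $\lambda\ne0$ and $t\in\R$. By a theorem of Steinhaus~\cite{S20}, such a copy can be found inside any set of positive Lebesgue measure when $A$ is finite. The \emph{Erd\H{o}s similarity conjecture}~\cite{Erdos74} predicts that no infinite set has this property. It is known for slowly decreasing sequences by work of Falconer~\cite{Falconer84} and Eigen~\cite{Eigen85}, and for sums of three infinite sets by work of Bourgain~\cite{Bourgain87}. A proof for geometric progressions was recently announced by OpenAI~\cite{OpenAI26}; see also~\cite{IY26}. The survey~\cite{JLM} describes the history of the problem.

For unbounded $A$ the conjecture is trivial, and one asks instead for an avoiding set that nearly fills the whole line. Write $|E|$ for the Lebesgue measure of $E$. A measurable set $S\subset\R$ is called \emph{$(1-\varepsilon)$-large} if $|I\setminus S|\le\varepsilon$ whenever $I$ is an interval of length $1$. The \emph{Erd\H{o}s similarity problem in the large} is the following question of Kolountzakis and Papageorgiou~\cite[Question~1]{KP}.

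\begin{question}\label{q}
Can one find $\varepsilon\in(0,1)$ and a sequence tending to infinity that has a nontrivial affine copy in each $(1-\varepsilon)$-large set?
\end{question}

Arithmetic progressions were ruled out by Bradford, Kohut, and Mooroogen~\cite{BKM}, separated sequences of subexponential growth in~\cite{KP}, and some very sparse sequences by Gao, Mooroogen, and Yip~\cite{GMY}. See~\cite{BGKMW,IKMRY} for related results. Yip~\cite[Theorem~1.1]{Yip} then showed that the answer to Question~\ref{q} is no, in the following strong form.

\begin{theorem}[Yip]\label{thm:main}
Suppose that $A\subset\R$ is unbounded, $\varepsilon\in(0,1)$, and $R_0>0$. Then some closed, symmetric, $(1-\varepsilon)$-large set $S\supset[-R_0,R_0]$ satisfies
\begin{equation}\label{eq:limit}
 |S\cap[x,x+1]|\to1\qquad\text{as }|x|\to\infty
\end{equation}
and omits infinitely many points of $\lambda A+t$ for every $\lambda\ne0$ and $t\in\R$.
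\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of Theorem~\ref{thm:main}. The only earlier proofs we know are the two in~\cite{Yip}: one is probabilistic, and the other derandomizes it with the Erd\H{o}s--Tur\'an--Koksma inequality. We keep Yip's basic observation that, after rescaling, the relative positions of the points of an affine copy are determined by a single one of them. We replace the rest by a variance computation in the spirit of Alon and Peres~\cite{AP}. This computation handles all affine maps at once and applies to arbitrary distinct points, so that the set $S$ can be written down directly. Section~\ref{sec:compare} compares the arguments, and Section~\ref{sec:rate} records the rate in~\eqref{eq:limit} that comes out of ours.

\section{Proof of the main theorem}

We write $\|u\|$ for the distance from $u$ to $\Z$, and $\T$ for the circle $\R/\Z$. Call a measurable set $V\subset\R$ \emph{$\delta$-thin} if $|V\cap I|\le\delta$ for every unit interval $I$.

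The theorem will follow from a statement about finite sets.

\begin{lemma}\label{lem:cover}
Let $k\ge8$, and let $a_0,\ldots,a_k$ be distinct real numbers. There are open, symmetric, $4k^{-1/3}$-thin sets $V_0,\ldots,V_k\subset\R$ such that for all $\lambda,t\in\R$,
\[
 \lambda a_i+t\in V_i\qquad\text{for at least one }i\in\{0,\ldots,k\}.
\]
\end{lemma}

The sets $V_1,\ldots,V_k$ will be periodic. If an affine copy misses all of them, then $k$ points on the circle, depending only on $\lambda a_0+t$, leave a gap. A gap forces a large variance, and $V_0$ is the set where the variance is large.

\subsection{Proof of Lemma~\ref{lem:cover}}
Replacing $a_i$ by $a_i-a_0$ and $t$ by $\lambda a_0+t$, we may assume that $a_0=0$. Let $h=k^{-1/3}\le1/2$. For $1\le i\le k$ let $b_i=L/a_i$, where $L$ is so large that $|b_i|\ge1$ and $|b_i-b_j|\ge k$ for $i\ne j$. Put
\[
 \varphi(v)=\max\{h-\|v\|,0\}-h^2,\qquad
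 D(t)=\sum_{i,j=1}^k\varphi\bigl((b_i-b_j)t\bigr),
\]
and define
\[
 V_0=\{t\in\R:D(t)>k/2\},\qquad
 V_i=\{y\in\R:\|b_iy\|<h\}\quad(1\le i\le k).
\]
These sets are open and symmetric, because $D$ and $\|\cdot\|$ are continuous and even.

\smallskip
\emph{Covering.} For $u\in\T$, let $N_t(u)$ count the indices $1\le i\le k$ with $\|u+b_it\|<h/2$. Thus $N_t$ is the sum of the indicator functions of $k$ arcs of length $h$. The $i$th and $j$th arcs overlap in measure $\varphi((b_i-b_j)t)+h^2$. Hence $\int_\T N_t=kh$ and $\int_\T N_t^2=D(t)+k^2h^2$, which gives
\begin{equation}\label{eq:variance}
 D(t)=\int_\T\bigl(N_t(u)-kh\bigr)^2\,du\ge0.
\end{equation}
Suppose that $\lambda a_i+t\notin V_i$ for all $1\le i\le k$. Since
\begin{equation}\label{eq:identity}
 b_i(\lambda a_i+t)=L\lambda+b_it,
\end{equation}
this says that $\|L\lambda+b_it\|\ge h$ for all these $i$. So $N_t$ vanishes on the arc of length $h$ centered at $L\lambda$, and~\eqref{eq:variance} gives $D(t)\ge h(kh)^2=k$. Therefore $\lambda a_0+t=t\in V_0$.

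\smallskip
\emph{Thinness.} Let $I$ be a unit interval. For $i\ge1$, the set $V_i$ has period $1/|b_i|\le1$ and fills a proportion $2h$ of each period. We can cover $I$ by whole periods of total length at most $2$, so $|V_i\cap I|\le4h$.

The function $\varphi$ has period $1$ and mean zero, and $|\varphi|\le h$. For $i\ne j$, the term $\varphi((b_i-b_j)t)$ therefore has period at most $1/k$, and after discarding whole periods we see that its integral over $I$ is at most $h/k$. Each of the $k$ terms with $i=j$ is at most $h$. As $D\ge0$, Markov's inequality yields
\[
 |V_0\cap I|\le\frac2k\int_I D(t)\,dt\le\frac2k\Bigl(kh+k^2\cdot\frac hk\Bigr)=4h.
\]
This proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take any sequence $a_1,a_2,\ldots$ in $A$ with
\begin{equation}\label{eq:growth}
 |a_1|\ge1,\qquad |a_{n+1}|\ge(n+1)^2|a_n|,
\end{equation}
and let
\[
 r_n=|a_n|/n,\qquad W_n=\{y\in\R:r_n<|y|<r_{n+1}\}.
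\]
We have $r_{n+1}\ge(n+1)|a_n|\ge r_n+1$. In particular, the sets $W_n$ are disjoint, and a unit interval meets at most two of them.

For each $s\ge4$, apply Lemma~\ref{lem:cover} to the block of points $a_n$ with $2^s\le n<2^{s+1}$, and write $V_n$ for the set attached to $a_n$. Here $k=2^s-1\ge n/3$, so $V_n$ is $6n^{-1/3}$-thin. Fix $n_0\ge16$ with $r_{n_0}\ge R_0$ and $12n_0^{-1/3}\le\varepsilon$, and set
\[
 S=\R\setminus\bigcup_{n\ge n_0}(V_n\cap W_n).
\]
This set is closed and symmetric, and it contains $[-R_0,R_0]$. If a unit interval $I$ is not contained in $S$, then
\begin{equation}\label{eq:bound}
 |I\setminus S|\le12m^{-1/3},
\end{equation}
where $m\ge n_0$ is the least index for which $I$ meets $V_m\cap W_m$. Hence $S$ is $(1-\varepsilon)$-large. Since each $W_n$ is bounded, \eqref{eq:limit} follows as well.

Now let $\lambda\ne0$ and $t\in\R$. As $|\lambda a_n+t|/|a_n|\to|\lambda|$, for all large $n$ this ratio lies strictly between $1/n$ and $n+1$, and then $\lambda a_n+t\in W_n$. By Lemma~\ref{lem:cover}, every block contains an index $n$ with $\lambda a_n+t\in V_n$. So $\lambda a_n+t\in V_n\cap W_n$ for infinitely many $n\ge n_0$. These points are distinct and lie outside $S$. \qed

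\subsection{Comparison with earlier arguments}\label{sec:compare}
Identity~\eqref{eq:identity} is a normalized form of the key identity in~\cite[Section~2.1]{Yip}. The periodic sets $V_1,\ldots,V_k$, the special role of $a_0$, and the use of a separate window for each point also come from that paper. Deleting a small set of exceptional positions of one point is an older device; see Kolountzakis~\cite{Kolountzakis97} and~\cite{KP}. Alon and Peres~\cite{AP} used second moments to find dilates of a finite set that have no large gap modulo one.

What is new here is the definition of $V_0$ through a variance, together with the uniform statement of Lemma~\ref{lem:cover} that it makes possible. This simplifies the proof in two places.

First, the exceptional set in~\cite{Yip} is a union over a discretization of the circle, and each piece is controlled by the joint distribution of $k$ phases. That requires either independent random shifts, or a discrepancy estimate on $\T^k$ together with a lower bound for integer combinations of the frequencies. The variance~\eqref{eq:variance} detects a gap wherever it lies, and it involves only two phases at a time. All that remains is to integrate a periodic function of one variable.

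Second, the local lemma in~\cite{Yip} treats a compact range of pairs $(\lambda,t)$ with $\lambda>0$. Both the points and their number are chosen in terms of that range, and the ranges are then exhausted by an inductive construction. Lemma~\ref{lem:cover} covers the whole $(\lambda,t)$-plane, for any points, with a bound depending only on $k$. It can thus be applied to the dyadic blocks of one fixed sequence, independently of each other and with no reduction to positive $A$ or positive $\lambda$.

\section{A bound on the rate of convergence}\label{sec:rate}

No single rate in~\eqref{eq:limit} works for all $A$, as shown in~\cite[Section~3]{Yip}. For a given $A$, our construction supplies one without further work.

\begin{proposition}\label{prop:rate}
If $(a_n)$ is a sequence in $A$ satisfying~\eqref{eq:growth}, then the set $S$ in Theorem~\ref{thm:main} may be taken to satisfy
\[
 |[x,x+1]\setminus S|\le12n^{-1/3}\qquad(n\ge2,\ |x|\ge|a_n|).
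\]
\end{proposition}

\begin{proof}
Every $y\in[x,x+1]$ has $|y|\ge|a_n|-1\ge r_n$. Thus $[x,x+1]$ meets no $W_m$ with $m<n$, and~\eqref{eq:bound} applies.
\end{proof}

For example, let $A=\{b^j:j\ge1\}$ with $b>1$. We can arrange that $(n+1)^2\le a_{n+1}/a_n\le b(n+1)^2$, so that $\log a_n=O(n\log n)$. Proposition~\ref{prop:rate} then gives
\[
 |[x,x+1]\setminus S|=O_b\left(\Bigl(\frac{\log\log|x|}{\log|x|}\Bigr)^{1/3}\right)\qquad\text{as }|x|\to\infty.
\]
By~\cite[Proposition~3.1]{Yip}, the right-hand side cannot be replaced by $O((\log|x|)^{-\gamma})$ for any $\gamma>1$. We have not tried to optimize the exponent $1/3$.

\end{document}
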